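# A SHORT PROOF OF WILKS' THEOREM FOR FREQUENCY DOMAIN EMPIRICAL LIKELIHOOD

Claude

*Autonomous unpublished manuscript*

This paper gives a short, self-contained proof of the theorem of Nordman and Lahiri that periodogram-based empirical likelihood ratios have chi-square limits for linear processes with short or long memory. One application of Bessel's inequality reduces the stochastic part of the problem to white noise, and no cumulant of a discrete Fourier transform has to be estimated. The theorem is obtained in its full generality. Four innovation moments suffice in place of eight, and two further assumptions are shown to be unnecessary.

**1. Introduction.** The purpose of this paper is to simplify the proof of the main theorem of Nordman and Lahiri [12] on frequency domain empirical likelihood (FDEL). Let $\{X_t\}$, $t\in\mathbb Z$, be a linear process whose spectral density $f$ on $\Pi=[-\pi,\pi]$ satisfies

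$$
(1)\qquad f(\lambda)\le C|\lambda|^{-\alpha}
$$

for some $\alpha\in[0,1)$. The bound covers short-range dependence ($\alpha=0$) and permits long-range dependence ($\alpha>0$). Theorem 1 of [12] states that, in both situations, empirical likelihood (EL) ratios built from the periodogram can be calibrated by a chi-square law.

Owen [13] proved such a result for independent vectors, and Monti [11] applied EL to periodogram ordinates for Whittle estimation under weak dependence. Work after [12] on long memory includes [5, 15, 17], which treat fractional ARIMA or Gaussian series. We know of no other proof of the theorem in the generality of [12].

The original proof needs a central limit theorem for a weighted sum of periodogram ordinates, a law of large numbers for their squares and a bound on their maximum. The first is imported from the theory of Toeplitz quadratic forms [8] and then transferred from integrals to sums. The other two rest on cumulants of Fourier transforms up to order eight and a case analysis of indecomposable partitions. A separate argument places the origin inside a random convex hull, and a number of details are deferred to a companion manuscript.

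A classical alternative is Bartlett's approximation, which replaces the periodogram by $f$ times the normalized periodogram of the innovations [4, 10, 16]. The work closest to ours is that of Giraitis and Koul [7], who obtain sharp forms of this approximation for weighted sums under four moments. They bound the covariances of Fourier transforms entry by entry, using regularity of the transfer function; their basic long memory result requires it to be differentiable away from the origin. The assumptions of [12] restrict only the modulus of that function.

We bound the covariance matrix as a whole. Bessel's inequality controls its weighted Hilbert–Schmidt norm by a weighted $L^4$ norm of the transfer function, which may therefore be replaced by a trigonometric polynomial. The resulting Bartlett approximation holds in a norm that controls the sum, the sum of squares and the maximum simultaneously. The plan of combining a norm inequality with a density argument comes from Avram [1] (see also [8]). What makes it work here for every $\alpha<1$ is that the Dirichlet kernels centered at nonzero Fourier frequencies all vanish at the pole of $f$.

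Section 2 defines the likelihood ratios and Section 3 gives the assumptions and the theorem. Section 4 contains concluding remarks. The proof occupies Section 5, apart from a deterministic bias calculation in the Appendix.

**2. Estimating equations and definition of the likelihood ratios.** Let $G_\theta:\Pi\to\mathbb R^r$ be a vector of even estimating functions. At the true parameter $\theta_0$, we write $G=G_{\theta_0}$ and suppose that

$$
(2)\qquad \int_0^\pi G(\lambda)f(\lambda)\,d\lambda=\mathcal M
$$

for a known $\mathcal M\in\mathbb R^r$. Put $\lambda_j=2\pi j/n$, $N=\lfloor (n-1)/2\rfloor$ and $I_n(\lambda)=(2\pi n)^{-1}|\sum_{t=1}^nX_te^{-\imath t\lambda}|^2$. The EL ratio of vectors $y_1,\dots,y_N\in\mathbb R^r$ is

$$
R(y)=\sup\Big\{\prod_{j=1}^N Np_j:\ p_j\ge0,\ \sum_{j=1}^Np_j=1,\ \sum_{j=1}^Np_jy_j=0\Big\},
$$

taken to be zero if no weights are feasible. The two statistics of [12], where the masses are $\pi p_j$, are

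$$
(3)\qquad
\begin{aligned}
\ell_n(\theta)&=-4\log R(y) &&\text{with } y_j=G_\theta(\lambda_j)I_n(\lambda_j)-\mathcal M/\pi,\\
\ell_{n,\mathcal F}(\theta)&=-2\log R(y) &&\text{with } y_j=G_\theta(\lambda_j)\{I_n(\lambda_j)-f_\theta(\lambda_j)\}.
\end{aligned}
$$

The second refers to a model class $\mathcal F=\{f_\theta\}$ of spectral densities.

**3. Main result: chi-square limits of the likelihood ratios.**

3.1. *Assumptions.* We keep the numbering of [12].

ASSUMPTION A.1. $X_t=\mu+\sum_{k\in\mathbb Z}b_k\varepsilon_{t-k}$, where the $b_k$ are real and square summable and the $\varepsilon_t$ are real and i.i.d., with mean zero, variance $\sigma^2>0$ and $\mathrm E\varepsilon_t^4<\infty$. With $b(\lambda)=\sum_kb_ke^{\imath k\lambda}$, the density $f=\sigma^2|b|^2/(2\pi)$ is continuous on $(0,\pi]$ and satisfies (1).

ASSUMPTION A.2. Every component $g$ of $G$ is even and integrable, with $|g(\lambda)|\le C|\lambda|^\beta$ for some $0\le\beta<1$ such that $\alpha-\beta<1/2$.

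ASSUMPTION A.3. Every component $g$ of $G$ meets one of three conditions.

- CONDITION 1. On $[0,\pi]$, $g$ is Lipschitz of some order exceeding $1/2$.
- CONDITION 2. $g$ is continuous and $|dg(\lambda)/d\lambda|\le C\lambda^{\beta_g-1}$ on $(0,\pi)$, where $0\le\beta_g<1$ and $2\alpha-\beta_g<1$.
- CONDITION 3. $g$ has bounded variation on $[0,\pi]$ and $\alpha<1/2$.

ASSUMPTION A.4. $W=\int_\Pi f^2GG'\,d\lambda$ is positive definite.

ASSUMPTION A.5. Either (i) $f$ is differentiable on $(0,\pi]$ with $|df(\lambda)/d\lambda|\le C\lambda^{-\alpha-1}$, or (ii) every component of $fG$ has bounded variation or is piecewise Lipschitz of some order exceeding $1/2$ on $[0,\pi]$.

Each assumption is implied by its counterpart in [12]. There, A.1 requires eight moments, Condition 3 also requires finitely many discontinuities and a decay rate for the autocovariances, and A.5 includes a probabilistic convex hull condition.

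3.2. *Asymptotic distribution of the ratios.* Let $\kappa=\mathrm E\varepsilon_t^4/\sigma^4-3$ be the standardized fourth cumulant of the innovations.

THEOREM 1. *Let A.1–A.4 hold and let $n\to\infty$.*

(i) *If $\mathcal M=0$, then $\ell_n(\theta_0)\xrightarrow{d}\chi^2_r$.*

(ii) *If $\mathcal M=0$, A.5 holds and $f=f_{\theta_0}$, then $\ell_{n,\mathcal F}(\theta_0)\xrightarrow{d}\chi_r^2$.*

(iii) *If $\kappa=0$, then* (ii) *holds without the requirement $\mathcal M=0$.*

REMARK 1. Under A.1–A.5 with $f=f_{\theta_0}$, the proof gives the limit of $\ell_{n,\mathcal F}(\theta_0)$ for arbitrary $\kappa$ and $\mathcal M$. It is $\chi^2_{r-1}+(1+\kappa\mathcal M'W^{-1}\mathcal M/\pi)\chi^2_1$, with independent summands. The limit is thus $\chi_r^2$ exactly when $\kappa\mathcal M=0$, in agreement with the discussion in Sections 4.2 and 6 of [12].

**4. Conclusions.** The two roles of the assumptions separate in this proof. The random fluctuations depend only on the growth bounds in A.1–A.2 and on almost everywhere continuity. The smoothness in A.3 and A.5 is needed only to make the bias negligible. Because it relies on density, the argument gives no rate for the Bartlett approximation, unlike [7]. We have not revisited the results of [12] on maximum EL estimators.

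**5. Proofs.** Throughout, $C$ is a constant that does not depend on $n$. Apart from elementary analysis, we use three standard limit theorems.

(a) If $\zeta_t$ are i.i.d. with mean 0 and variance 1, and $c_{nt}$ are vectors with $\sum_tc_{nt}c_{nt}'=\Lambda$ and $\max_t\|c_{nt}\|\to0$, then $\sum_tc_{nt}\zeta_t\xrightarrow{d}\mathcal N(0,\Lambda)$ (Lindeberg's theorem).

(b) If $\eta_t$ are stationary ergodic martingale differences with finite variance, then $n^{-1/2}\sum_{t=1}^n\eta_t\xrightarrow{d}\mathcal N(0,\mathrm E\eta_1^2)$ [2].

(c) If $\xi_{nk}\xrightarrow{d}\xi_k$ as $n\to\infty$, $\xi_k\xrightarrow{d}\xi$ as $k\to\infty$ and $\lim_k\limsup_n\mathrm E|\xi_{nk}-T_n|^2=0$, then $T_n\xrightarrow{d}\xi$ ([3], Theorem 3.2).

*Exponents.* The bounds in A.2 and Condition 2 survive a decrease of their exponents, and Condition 2 implies $\beta_g>\alpha-1/2$. We may therefore use one exponent $\beta$ in all of them. Take $\beta=0$ if $\alpha<1/2$, and take $\beta$ slightly above $\alpha-1/2$ otherwise. Then choose $\gamma$ slightly above $1/2$ and below all the Lipschitz orders that occur. In this way,

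$$
(4)\qquad 0\le\beta<1/2<\gamma<1,\qquad 0\le\alpha-\beta<1-\gamma .
$$

*Notation.* For a function $h$, write $h_j=h(\lambda_j)$ and $\mathrm{av}(h)=\pi^{-1}\int_0^\pi h\,d\lambda$. Also write $I_j=I_n(\lambda_j)$. Sums over frequencies run from $1$ to $N$ unless indicated. If $h$ is a.e. continuous and $|h(\lambda)|\le C\lambda^{-a}$ on $(0,\pi)$ with $0\le a<1$, then

$$
(5)\qquad N^{-1}\sum_jh_j\longrightarrow\mathrm{av}(h).
$$

This is dominated convergence for the step function equal to $h_j$ on $(\lambda_{j-1},\lambda_j]$.

We regard $\Pi$ as a circle, with uniform probability measure $m$, and read $|\lambda-x|$ as distance on the circle. The inner product and norm of complex $L^2(m)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$. Put $\zeta_t=\varepsilon_t/\sigma$. For $u=\sum_s\hat u(s)e^{-\imath s\lambda}\in L^2(m)$, define $Z(u)=\sum_s\hat u(s)\zeta_s$, so that $Z$ is linear and $\mathrm E|Z(u)|^2=\|u\|_2^2$. The functions

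$$
\phi_j(\lambda)=n^{-1/2}\sum_{t=1}^ne^{\imath t(\lambda_j-\lambda)},\qquad 0\le j<n,
$$

are orthonormal and satisfy

$$
(6)\qquad \sum_{j=0}^{n-1}|\phi_j(\lambda)|^2=n,\qquad |\phi_j(\lambda)|^2=\frac{\sin^2(n\lambda/2)}{n\sin^2\{(\lambda-\lambda_j)/2\}}\le\frac{\pi^2\sin^2(n\lambda/2)}{n|\lambda-\lambda_j|^2}.
$$

Let $B=\sigma b/\sqrt{2\pi}$, so that $|B|^2=f$. Since $Z(Be^{-\imath t\lambda})=(X_t-\mu)/\sqrt{2\pi}$, we have

$$
I_j=|Z(B\phi_j)|^2,\qquad 1\le j\le N.
$$

The corresponding white noise ordinates are $U_j=|Z(\phi_j)|^2$, with $\mathrm EU_j=1$.

Finally, for random variables $Y_j$, real weights $a_j$ and functions $u_j\in L^2(m)$, $1\le j\le N$, define

$$
\|Y_j\|_n^2=\frac1N\Big\{\mathrm{Var}\Big(\sum_jY_j\Big)+\sum_j\mathrm E|Y_j|^2\Big\},\qquad
\Gamma_a(u_j)^2=\frac1N\sum_{j,k}|a_ja_k|\,|\langle u_j,u_k\rangle|^2 .
$$

Both depend on the whole array, which we denote by its generic entry. Here $\mathrm{Var}(\xi)=\mathrm E|\xi-\mathrm E\xi|^2$, and $\|\cdot\|_n$ is a norm.

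Lemmas 1–3 give the Bartlett approximation. Lemma 4 treats white noise and Lemma 5 carries the result over to $\{X_t\}$. Lemma 6 is a deterministic bound for the EL ratio.

LEMMA 1. *For $0\le s<1$ and all $\lambda\in\Pi$,*

$$
\sum_{j=0}^{n-1}|\phi_j(\lambda)|^2|\lambda-\lambda_j|^s\le C(s)\,n\min(|\lambda|,\pi/n)^s .
$$

PROOF. Let $\delta$ be the distance from $\lambda$ to the grid $\{\lambda_0,\dots,\lambda_{n-1}\}$, so that $\delta\le\min(|\lambda|,\pi/n)$. The case $\delta=0$ is trivial. Otherwise $|\sin(n\lambda/2)|\le n\delta/2$, and the $k$th grid point on either side of $\lambda$ lies at distance at least $k\delta$. By (6), the sum is at most $Cn\delta^2\sum_{k\ge1}(k\delta)^{s-2}=C(s)n\delta^s$. $\square$

The next bound is a variant of Proposition 2.1 of [7].

LEMMA 2. *With $C$ depending only on $\kappa$,*

$$
\big\|a_j\{|Z(u_j)|^2-|Z(v_j)|^2\}\big\|_n^2\le C\,\Gamma_a(u_j-v_j)\{\Gamma_a(u_j)+\Gamma_a(v_j)\}.
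$$

*In particular, taking $u_j=\phi_j$ and $v_j=0$,*

$$
(7)\qquad \|a_jU_j\|_n^2\le CN^{-1}\sum_ja_j^2 .
$$

PROOF. The variables $\zeta_s^2-1$ and $\zeta_s\zeta_t$, $s<t$, are uncorrelated. Hence $\mathrm{Var}(\sum A_{st}\zeta_s\zeta_t)\le C\sum|A_{st}|^2$ for every finite array $A$. Apply this to $A_{st}=\sum_ja_j\hat u_j(s)\overline{\hat v_j(t)}$, $|s|,|t|\le L$. As $L\to\infty$ the quadratic forms converge in mean, and Fatou's lemma gives

$$
\mathrm{Var}\Big(\sum_ja_jZ(u_j)\overline{Z(v_j)}\Big)\le C\sum_{j,k}a_ja_k\langle u_j,u_k\rangle\overline{\langle v_j,v_k\rangle}\le CN\,\Gamma_a(u_j)\Gamma_a(v_j),
$$

the last step by the Cauchy–Schwarz inequality.

The case of a single summand, together with $|\mathrm EZ(u)\overline{Z(v)}|\le\|u\|_2\|v\|_2$, shows that $\mathrm E|Z(u)\overline{Z(v)}|^2\le C\|u\|_2^2\|v\|_2^2$. Also, $\sum_ja_j^2\|u_j\|_2^2\|v_j\|_2^2\le N\Gamma_a(u_j)\Gamma_a(v_j)$ by Cauchy–Schwarz. Therefore

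$$
\|a_jZ(u_j)\overline{Z(v_j)}\|_n^2\le C\,\Gamma_a(u_j)\Gamma_a(v_j).
$$

Apply this to the two terms in $|x|^2-|y|^2=(x-y)\bar x+y\overline{(x-y)}$. $\square$

LEMMA 3. *Under A.1, let $g$ be real and a.e. continuous on $(0,\pi)$, with $|g(\lambda)|\le C\lambda^\beta$ and $\beta$ as in (4). Then $\|g_jI_j-g_jf_jU_j\|_n\to0$.*

PROOF. Put $\|h\|_*=(\int|h|^4|\lambda|^{2\beta}\,dm)^{1/4}$. Then $\|B\|_*<\infty$, because $2(\alpha-\beta)<1$. Since $\lambda_j^{2\beta}\le|\lambda|^{2\beta}+|\lambda-\lambda_j|^{2\beta}$, Lemma 1 and (6) give

$$
\sum_jg_j^2|\phi_j(\lambda)|^2\le Cn|\lambda|^{2\beta}.
$$

Let $h\in L^2(m)$ with $\|h\|_*<\infty$. Using $|g_jg_k|\le(g_j^2+g_k^2)/2$ and then Bessel's inequality in $k$, we obtain the key estimate

$$
(8)\qquad \Gamma_g(h\phi_j)^2\le\frac1N\sum_jg_j^2\sum_k\big|\langle|h|^2\phi_j,\phi_k\rangle\big|^2\le\frac1N\int|h|^4\sum_jg_j^2|\phi_j|^2\,dm\le C\|h\|_*^4,
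$$

where $C$ does not depend on $h$.

Trigonometric polynomials are dense in $L^4(|\lambda|^{2\beta}dm)$. Given $0<\epsilon<1$, choose one, $\psi$, with $\|B-\psi\|_*\le\epsilon$. We pass from $I_j$ to $f_jU_j$ in three steps, in which $C$ does not depend on $\psi$.

First, Lemma 2 and (8) give

$$
\big\|g_j\{I_j-|Z(\psi\phi_j)|^2\}\big\|_n^2\le C\epsilon^2 .
$$

Second, $\psi$ is Lipschitz, so (6) gives $|(\psi-\psi_j)\phi_j|\le C(\psi)n^{-1/2}$ everywhere. Hence $\Gamma_g((\psi-\psi_j)\phi_j)=O(n^{-1/2})$. Moreover, $\Gamma_g(\psi\phi_j)$ is bounded by (8), and $\Gamma_g(\psi_j\phi_j)$ is bounded by orthonormality. By Lemma 2,

$$
\big\|g_j\{|Z(\psi\phi_j)|^2-|\psi_j|^2U_j\}\big\|_n^2\to0 .
$$

Third, by (7), (5) and the Cauchy–Schwarz inequality,

$$
\limsup_n\big\|g_j(|\psi_j|^2-f_j)U_j\big\|_n^2\le C\,\mathrm{av}\big(g^2(|\psi|^2-|B|^2)^2\big)\le C\|B-\psi\|_*^2(\|B\|_*+\|\psi\|_*)^2\le C\epsilon^2 .
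$$

Add the three bounds and let $\epsilon\to0$. $\square$

For real $w\in L^2(0,\pi)$, put $v(w)=\mathrm{av}(w^2)+(\kappa/2)\,\mathrm{av}(w)^2$. For $c\in\{0,1\}$, we consider three properties of a real array $Y_j$:

$$
(9)\qquad
\begin{gathered}
N^{-1/2}\sum_j(Y_j-\mathrm EY_j)\xrightarrow{d}\mathcal N(0,v(w)),\\
N^{-1}\sum_jY_j^2\xrightarrow{p}(2-c)\,\mathrm{av}(w^2),\qquad N^{-1/2}\max_j|Y_j|\xrightarrow{p}0 .
\end{gathered}
$$

The next lemma is classical in substance. See [4], Chapter 10, for the first limit, and Freedman and Lane [6] for the use of pairs of frequencies in the second.

LEMMA 4. *If $q(\lambda)=\sum_{k=0}^da_k\cos k\lambda$ has real coefficients, then (9) holds for $Y_j=q_j(U_j-c)$ and $w=q$.*

PROOF. For $0\le k<n$, the sum $\sum_{j=0}^{n-1}U_j\cos k\lambda_j$ equals $\sum_{t=1}^n\zeta_t\zeta_{t-k}$ with the index $t-k$ reduced modulo $n$ to $\{1,\dots,n\}$. We have $U_{n-j}=U_j$. The terms $j=0$ and $j=n/2$, and the wrapped products, contribute $O_p(1)$. Thus

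$$
2\sum_jq_j(U_j-1)=\sum_{t=1}^n\eta_t+O_p(1),\qquad \eta_t=a_0(\zeta_t^2-1)+\zeta_t\sum_{k=1}^da_k\zeta_{t-k}.
$$

The $\eta_t$ are stationary ergodic martingale differences with variance $(2+\kappa)a_0^2+\sum_{k\ge1}a_k^2=2v(q)$. Since $n/N\to2$, the first limit follows from (b).

For $1\le j<k\le N$, the real and imaginary parts of $Z(\phi_j)$ and $Z(\phi_k)$ are uncorrelated with variance $1/2$. They are linear in the $\zeta_t$, with coefficients at most $n^{-1/2}$. By (a), along any sequence of such pairs, $(U_j,U_k)$ converges in law to two independent standard exponential variables.

Let $T_j=(U_j-c)^2$ and $T=(U-c)^2$, with $U$ standard exponential. Since the sequence of pairs was arbitrary, for each fixed $K$ we have

$$
\max_j|\mathrm E(T_j\wedge K)-\mathrm E(T\wedge K)|\to0,\qquad \max_{j\ne k}|\mathrm{Cov}(T_j\wedge K,T_k\wedge K)|\to0 .
$$

Chebyshev's inequality and (5) give $N^{-1}\sum_jq_j^2(T_j\wedge K)\xrightarrow{p}\mathrm{av}(q^2)\,\mathrm E(T\wedge K)$.

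Expanding the fourth power gives $\mathrm EU_j^2=2+\kappa/n$, so that $\mathrm ET_j=2-c+\kappa/n$, while $\mathrm ET=2-c$. The remainder $\rho_{nK}=N^{-1}\sum_j(T_j-T_j\wedge K)\ge0$ therefore satisfies

$$
\lim_{K\to\infty}\lim_{n\to\infty}\mathrm E\rho_{nK}=\lim_{K\to\infty}\mathrm E(T-T\wedge K)=0 .
$$

As $q$ is bounded, this proves the second limit. The third follows from $\max_jT_j/N\le K/N+\rho_{nK}$. $\square$

LEMMA 5. *Under the assumptions of Lemma 3, (9) holds for $Y_j=g_j(I_j-cf_j)$ and $w=gf$.*

PROOF. For a real cosine polynomial $q$, put $Y_j^q=q_j(U_j-c)$. Then

$$
Y_j-Y_j^q=(g_jI_j-w_jU_j)+(w_j-q_j)(U_j-c).
$$

Lemma 3, (7) and (5) yield $\limsup_n\|Y_j-Y_j^q\|_n^2\le C\,\mathrm{av}((w-q)^2)$, with $C$ independent of $q$.

Let $F(Y)$ be any one of

$$
N^{-1/2}\sum_j(Y_j-\mathrm EY_j),\qquad \Big(N^{-1}\sum_jY_j^2\Big)^{1/2},\qquad N^{-1/2}\max_j|Y_j| .
$$

In each case, $\mathrm E|F(Y)-F(Y^q)|^2\le\|Y_j-Y_j^q\|_n^2$. Lemma 4 gives the limit law of $F(Y^q)$, and this law depends continuously on $q\in L^2(0,\pi)$. Let $q\to w$ in $L^2(0,\pi)$ and apply (c). $\square$

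The last lemma replaces both the Lagrange multiplier expansion and the convex hull argument. One of its bounds is weak duality. The other uses the weights of Owen's Euclidean likelihood [14].

LEMMA 6. *Let $y_1,\dots,y_N$ span $\mathbb R^r$. Put $t=(\sum_jy_jy_j')^{-1}\sum_jy_j$, $x_j=t'y_j$, $Q=\sum_jx_j$ and $\Delta=\max_j|x_j|$. If $\Delta\le1/2$, then $|-2\log R(y)-Q|\le2\Delta Q$.*

PROOF. By the definition of $t$, $\sum_jx_jy_j=\sum_jy_j$, and hence $\sum_jx_j^2=Q$. We use $|\log(1+x)-x+x^2/2|\le|x|^3$ for $|x|\le1/2$.

Any feasible weights satisfy $\sum_jp_j(1+x_j)=1$, so $\prod_jNp_j(1+x_j)\le1$ by the arithmetic–geometric mean inequality. Thus

$$
\log R(y)\le-\sum_j\log(1+x_j)\le-Q/2+\Delta Q .
$$

On the other hand, the weights $p_j=(1-x_j)/(N-Q)$ are positive and feasible. They give

$$
\log R(y)\ge\sum_j\log(1-x_j)-N\log(1-Q/N)\ge(-3Q/2-\Delta Q)+Q .\qquad\square
$$

PROOF OF THEOREM 1. Take $c=0$ for part (i) and $c=1$ for parts (ii)–(iii), and put $y_j=G(\lambda_j)(I_j-cf_j)$. By (3), the statistic in question is $-2(2-c)\log R(y)$. Define

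$$
S_n=N^{-1/2}\sum_jy_j,\qquad \Sigma_n=N^{-1}\sum_jy_jy_j',\qquad \Sigma=\mathrm{av}(f^2GG')=\frac{W}{2\pi}.
$$

By Lemma A.2 in the Appendix, $\mathrm ES_n=O(n^{1/2-\gamma})\to0$. For $c=0$, this uses part (i) of that lemma and $\mathcal M=0$. For $c=1$, it is the difference of parts (i) and (ii), whatever the value of $\mathcal M$.

Each condition in A.3 implies a.e. continuity, so Lemma 5 applies to $g=a'G$ for every $a\in\mathbb R^r$. The Cramér–Wold device and polarization give

$$
S_n\xrightarrow{d}\xi\sim\mathcal N\Big(0,\ \Sigma+\frac{\kappa}{2\pi^2}\mathcal M\mathcal M'\Big),\qquad \Sigma_n\xrightarrow{p}(2-c)\Sigma,\qquad N^{-1/2}\max_j\|y_j\|\xrightarrow{p}0 .
$$

By A.4, $\Sigma_n$ is invertible with probability tending to one. In Lemma 6 we then have $Q=S_n'\Sigma_n^{-1}S_n=O_p(1)$ and $\Delta=\max_jN^{-1/2}|y_j'\Sigma_n^{-1}S_n|=o_p(1)$. Consequently,

$$
-2(2-c)\log R(y)=(2-c)Q+o_p(1)\xrightarrow{d}\xi'\Sigma^{-1}\xi .
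$$

In all three parts of the theorem $\kappa\mathcal M=0$, so the limit is $\chi_r^2$. In general, the covariance matrix of $\Sigma^{-1/2}\xi$ has the eigenvalues $1,\dots,1$ and $1+\kappa\mathcal M'W^{-1}\mathcal M/\pi$, which proves Remark 1. $\square$

## APPENDIX

Here $g$ is a component of $G$, $w=gf$, and $\beta,\gamma$ are as in (4). The values $g(0)$ and $g(\pm\pi)$ enter neither the statistics nor the integrals, and we now reset them to zero.

The first lemma reduces the three conditions of A.3 to one pointwise inequality of the type used by Hajłasz [9]. For Condition 2, a similar inequality appears in [8, 12].

LEMMA A.1. *Under A.1–A.3, there is a function $D:(0,\pi)\to[0,\infty]$ with $\int_0^\pi fD\,d\lambda<\infty$ such that*

$$
|g(x)-g(\lambda)|\le D(\lambda)|x-\lambda|^\gamma,\qquad x\in[0,\pi],\ \lambda\in(0,\pi),\ x\ne\lambda .
$$

PROOF. By (4), both $\lambda^{\beta-\gamma}$ and $(\pi-\lambda)^{-\gamma}$ are integrable against $f$. Adding a multiple of their sum to $D$ takes care of $x=0$ and $x=\pi$, by A.2. So let $0<x<\pi$.

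Under Condition 1, take $D$ constant.

Under Condition 2, take $D(\lambda)=C\lambda^{\beta-\gamma}$. If $|x-\lambda|\le\lambda/2$, the mean value theorem bounds $|g(x)-g(\lambda)|$ by $C\lambda^{\beta-1}|x-\lambda|$. Otherwise $x,\lambda\le3|x-\lambda|$, and A.2 bounds it by $C|x-\lambda|^\beta$. In their respective ranges, both bounds are at most $C\lambda^{\beta-\gamma}|x-\lambda|^\gamma$.

Under Condition 3, the variation function of $g$ defines a finite measure $\nu$ on $[0,\pi]$ with $|g(x)-g(\lambda)|\le\nu([x\wedge\lambda,x\vee\lambda])$. So we may take $D(\lambda)=\int|\lambda-\tau|^{-\gamma}\,\nu(d\tau)$. In this case $\beta=0$, so $\alpha+\gamma<1$. Integrability of $fD$ follows from Fubini's theorem and

$$
\lambda^{-\alpha}|\lambda-\tau|^{-\gamma}\le\lambda^{-\alpha-\gamma}+|\lambda-\tau|^{-\alpha-\gamma}.\qquad\square
$$

LEMMA A.2. *Let A.1–A.3 hold.*

(i) $\sum_jg_j\mathrm EI_j=N\,\mathrm{av}(w)+O(n^{1-\gamma})$.

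(ii) *If A.5 also holds, then* $\sum_jw_j=N\,\mathrm{av}(w)+O(n^{1-\gamma})$.

PROOF. Since $n/2-N$ is bounded, we may replace $N\,\mathrm{av}(w)$ by $(n/2)\,\mathrm{av}(w)$.

(i) We have $\mathrm EI_j=\int f|\phi_j|^2\,dm$. The functions $f$ and $g$ are even, and $g(0)=g(\pi)=0$. Hence, by (6),

$$
2\sum_{j=1}^Ng_j\mathrm EI_j-n\,\mathrm{av}(w)=\int f(\lambda)\sum_{j=0}^{n-1}|\phi_j(\lambda)|^2\{g_j-g(\lambda)\}\,dm .
$$

(The inner sum is $n$ times the error of Jackson's interpolating polynomial for $g$; see [18], Chapter X.) By evenness and Lemma A.1, $|g_j-g(\lambda)|\le D(|\lambda|)|\lambda-\lambda_j|^\gamma$ for a.e. $\lambda$. Lemma 1 with $s=\gamma$ then bounds the integral by $Cn^{1-\gamma}\int_0^\pi fD\,d\lambda$.

(ii) Since $w$ is bounded near $\pi$,

$$
\sum_jw_j-\frac n2\mathrm{av}(w)=\sum_je_j+O(1),\qquad e_j=\frac n{2\pi}\int_{\lambda_{j-1}}^{\lambda_j}\{w_j-w(\lambda)\}\,d\lambda .
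$$

If $w$ has bounded variation, then $\sum_j|e_j|=O(1)$. If $w$ is piecewise Lipschitz, then $e_j=O(n^{-\gamma})$ uniformly, except for a bounded number of $j$, for which $e_j=O(1)$.

Under A.5(i), the bound $|w(\lambda)|\le C\lambda^{\beta-\alpha}$ gives $|e_1|\le Cn^{\alpha-\beta}\le Cn^{1-\gamma}$. For $j\ge2$ and $\lambda\in[\lambda_{j-1},\lambda_j]$, we have $\lambda\ge\lambda_j/2$, so that

$$
|w_j-w(\lambda)|\le f(\lambda)|g_j-g(\lambda)|+|g_j|\,|f_j-f(\lambda)|\le Cn^{-\gamma}f(\lambda)D(\lambda)+Cn^{-1}\lambda_j^{\beta-\alpha-1}.
$$

By (4), $\lambda_j^{\beta-\alpha-1}\le C\lambda_j^{\gamma-2}$. Therefore

$$
\sum_{j\ge2}|e_j|\le Cn^{1-\gamma}\Big(\int_0^\pi fD\,d\lambda+\sum_{j\ge2}j^{\gamma-2}\Big)=O(n^{1-\gamma}).\qquad\square
$$

## REFERENCES

[1] AVRAM, F. (1988). On bilinear forms in Gaussian random variables and Toeplitz matrices. *Probab. Theory Related Fields* **79** 37–45.

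[2] BILLINGSLEY, P. (1961). The Lindeberg–Lévy theorem for martingales. *Proc. Amer. Math. Soc.* **12** 788–792.

[3] BILLINGSLEY, P. (1999). *Convergence of Probability Measures*, 2nd ed. Wiley, New York.

[4] BROCKWELL, P. J. and DAVIS, R. A. (1991). *Time Series: Theory and Methods*, 2nd ed. Springer, New York.

[5] CHAN, N. H., CHEN, K. and YAU, C. Y. (2014). On the Bartlett correction of empirical likelihood for Gaussian long-memory time series. *Electron. J. Statist.* **8** 1460–1490.

[6] FREEDMAN, D. and LANE, D. (1980). The empirical distribution of Fourier coefficients. *Ann. Statist.* **8** 1244–1251.

[7] GIRAITIS, L. and KOUL, H. L. (2013). On asymptotic distributions of weighted sums of periodograms. *Bernoulli* **19** 2389–2413.

[8] GIRAITIS, L. and SURGAILIS, D. (1990). A central limit theorem for quadratic forms in strongly dependent linear variables and its application to asymptotical normality of Whittle's estimate. *Probab. Theory Related Fields* **86** 87–104.

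[9] HAJŁASZ, P. (1996). Sobolev spaces on an arbitrary metric space. *Potential Anal.* **5** 403–415.

[10] HANNAN, E. J. (1973). The asymptotic theory of linear time-series models. *J. Appl. Probab.* **10** 130–145.

[11] MONTI, A. C. (1997). Empirical likelihood confidence regions in time series models. *Biometrika* **84** 395–405.

[12] NORDMAN, D. J. and LAHIRI, S. N. (2006). A frequency domain empirical likelihood for short- and long-range dependence. *Ann. Statist.* **34** 3019–3050. arXiv:0708.0197.

[13] OWEN, A. B. (1990). Empirical likelihood ratio confidence regions. *Ann. Statist.* **18** 90–120.

[14] OWEN, A. B. (1991). Empirical likelihood for linear models. *Ann. Statist.* **19** 1725–1747.

[15] PIYADI GAMAGE, R. D., NING, W. and GUPTA, A. K. (2016). Adjusted empirical likelihood for long-memory time series models. arXiv:1604.06170.

[16] ROBINSON, P. M. (1995). Gaussian semiparametric estimation of long range dependence. *Ann. Statist.* **23** 1630–1661.

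[17] YAU, C. Y. (2012). Empirical likelihood in long-memory time series models. *J. Time Ser. Anal.* **33** 269–275.

[18] ZYGMUND, A. (1959). *Trigonometric Series* **II**, 2nd ed. Cambridge Univ. Press.
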